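\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sat}{sat}

\begin{document}

\title{Exact synchronization of piece-wise continuous systems of fractional order by continuous feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a continuous static feedback can synchronize exactly two copies of the system $D_*^qx=g(x)+Kx+A(x)s(x)$, where $s$ is piece-wise constant. The discontinuities are not smoothed, all Filippov solutions are taken into account, and the orders are arbitrary numbers in $(0,1]$. A directed graph records which switch acts on which variable. If this graph is acyclic, a continuous synchronizing feedback exists if and only if no switch pushes its own variable away from its threshold. If $A$ is constant with zero diagonal, such a feedback exists if and only if the graph is acyclic. The feedback is explicit, works for every initial state of the slave, and attains any prescribed algebraic rate. It applies to the Sprott, Chen and Shimizu--Morioka systems. For the Sprott system with $q_1+q_3>1$, we prove that no linear feedback can replace it.
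\end{abstract}

\section{Introduction}

When two copies of a discontinuous system lie on opposite sides of a switching surface, their vector fields differ by a fixed amount, however close the two states are. A continuous feedback that vanishes at synchrony cannot dominate this difference. The literature deals with this in four ways.

The first is to smooth the system. Danca \cite{danca} replaces the discontinuities by sigmoids and cancels the nonlinear terms by active control. The error system becomes linear, and the criteria of \cite{matignon,deng} give a necessary and sufficient condition for commensurate or rational orders. Danca and Garrappa \cite{dg} treat chaos control in the same way. The conclusion concerns the smoothed pair. Section \ref{sprott} shows that it can fail when the same control acts on the original pair.

The second is to accept a residual error. This gives bounded synchronization in integer order \cite{delellis} and quasi-synchronization in fractional order \cite{wangxu}.

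The third is to use a discontinuous control, as in Coraggio, DeLellis and di Bernardo \cite{coraggio} for integer order and in \cite{ding,chen} for fractional-order neural networks.

The fourth is to assume that the jumps are dissipative, through a one-sided Lipschitz (QUAD) or passivity condition \cite{quad,brogliato}. This excludes all three examples of \cite{danca} (see Remark \ref{remquad}).

We show that exact synchronization is possible, for a large class containing these examples, with none of the four concessions. We also identify the obstructions to it. To our knowledge the results are new even when all orders equal one.

We keep the class of right-hand sides of \cite{danca},
\begin{equation}\label{f}
f(x)=g(x)+Kx+A(x)s(x),\qquad s(x)=(s_1(x_1),\dots,s_n(x_n))^T,
\end{equation}
where $K$ is a constant matrix and $A(x)=(a_{ij}(x))$. Throughout we assume the following.

\vspace{2mm}
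\noindent(\textbf{H1}) $g$ and $A$ are locally Lipschitz, and each $s_j$ is piece-wise constant with finitely many jumps.
\vspace{2mm}

\begin{notation}
$\Theta_j$ is the set of jump points of $s_j$, and $J_j(\theta)=s_j(\theta+)-s_j(\theta-)\ne0$ for $\theta\in\Theta_j$. We write $\bar s$ for a bound on all $|s_j|$, $|\cdot|$ for the maximum norm, and $\iota_j$ for the $j$th unit vector. Finally, $\sat(\xi)=\max\{-1,\min\{1,\xi\}\}$.
\end{notation}

For $0<q\le1$ and locally bounded measurable $\varphi$, the Caputo equation $D_*^qz=\varphi$ is understood in the integral form \cite{diethelm}
\[
z(t)=z(0)+I^q\varphi(t),\qquad I^q\varphi(t)=\frac1{\Gamma(q)}\int_0^t(t-t')^{q-1}\varphi(t')\,dt'.
\]
For $q=(q_1,\dots,q_n)\in(0,1]^n$, both operators act componentwise. The orders need not be equal or rational.

A typical member of the class is the piece-wise Chen system
\begin{equation}\label{chensys}
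\begin{array}{l}
D_*^{q_1}x_1=1.18(x_2-x_1),\\
D_*^{q_2}x_2=(0.02-x_3)\sgn(x_1)+0.12x_2,\\
D_*^{q_3}x_3=x_1\sgn(x_2)-0.16x_3.
\end{array}
\end{equation}
Here the switch in $x_1$ acts only on $x_2$, and the switch in $x_2$ acts only on $x_3$. This one-way structure is what our feedback exploits.

Section \ref{setvalued} describes the Filippov form of $f$ and the structure of its jumps. Section \ref{sync} states and proves the main results, and Section \ref{appl} applies them. The Appendix contains the proofs of three auxiliary statements.

\section{Set-valued form of $f$}\label{setvalued}

Let $S_j(\xi)$ be the closed interval with endpoints $s_j(\xi-)$ and $s_j(\xi+)$, and let $S(x)=S_1(x_1)\times\dots\times S_n(x_n)$. The Filippov regularization \cite{filippov} of $f$ is
\[
F(x)=g(x)+Kx+A(x)S(x).
\]

\begin{definition}
A continuous function $x$ is a \emph{solution} of $D_*^qx\in F(x)+h(t)$ if
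\[
D_*^qx=g(x)+Kx+A(x)\sigma(t)+h(t)
\]
for some measurable \emph{selection} $\sigma$ with $\sigma(t)\in S(x(t))$ almost everywhere (a.e.).
\end{definition}

Solutions may slide and need not be unique. The following standard existence statement is proved in the Appendix.

\begin{lemma}\label{exist}
Let the vector $P(t,y)$ and the matrix $Q(t,y)$ be measurable in $t$, continuous in $y$, and bounded on bounded sets. Then $D_*^qy\in P(t,y)+Q(t,y)S(y)$ has a solution for every initial value. Every solution extends to a maximal one, which is defined on $[0,\infty)$ or is unbounded.
\end{lemma}

\begin{definition}
The \emph{switching graph} of $f$ has vertices $1,\dots,n$. For $i\ne j$ it has an arrow $j\to i$ if $a_{ij}(x)\ne0$ at some point $x$ with $x_j\in\Theta_j$.
\end{definition}

The results are stated in terms of two conditions.

\vspace{2mm}
\noindent(\textbf{H2}) The switching graph has no directed cycle.

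\vspace{2mm}
\noindent(\textbf{H3}) $J_j(\theta)\,a_{jj}(x)\le0$ whenever $x_j=\theta\in\Theta_j$.
\vspace{2mm}

Neither condition involves $g$, $K$ or $q$. Condition (H2) is automatic when only one variable switches. The function $f(x)=2-3\sgn(x)$ satisfies (H3), while $f(x)=2+3\sgn(x)$ does not. Under (H2) we always number the variables so that
\begin{equation}\label{tri}
a_{ij}(x)=0\quad\text{whenever } i<j \text{ and } x_j\in\Theta_j.
\end{equation}

Fix $\ell\in(0,1]$ such that distinct points of the same $\Theta_j$ are more than $2\ell$ apart. Choose Lipschitz functions $\chi_j:\mathbb R\to[-1,1]$ that equal $\sgn J_j(\theta)$ on $[\theta-\ell,\theta+\ell]$ for each $\theta\in\Theta_j$. For $s_j=\sgn$ we take $\chi_j\equiv1$. Define a lower triangular matrix $B(x)$ by
\[
b_{ij}(x)=\chi_j(x_j)a_{ij}(x)\quad(i>j),\qquad b_{jj}(x)=\min\{0,\chi_j(x_j)a_{jj}(x)\}.
\]

\begin{lemma}\label{reduce}
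Assume \textup{(H2)} and \textup{(H3)}, and let $R>0$. There is a constant $L$ with the following property. Let $|x|\le R$, $y=x+e$, $|e|\le\ell$, $\sigma\in S(x)$ and $\sigma'\in S(y)$. Put $w_j=\chi_j(x_j)(\sigma'_j-\sigma_j)$. Then $|w|\le2\bar s$, $w_je_j\ge0$ for all $j$, and
\[
\big|g(y)-g(x)+Ke+A(y)\sigma'-A(x)\sigma-B(x)w\big|\le L|e|.
\]
\end{lemma}

\begin{proof}
By (H1), the term $g(y)-g(x)+Ke+(A(y)-A(x))\sigma'$ is $O(|e|)$. It remains to compare $A(x)(\sigma'-\sigma)$ with $B(x)w$.

Suppose $\sigma'_j\ne\sigma_j$. The closed segment from $x_j$ to $y_j$ then contains exactly one $\theta\in\Theta_j$, and $\chi_j(x_j)=\sgn J_j(\theta)$. Hence $w_je_j\ge0$ and $\sigma_j'-\sigma_j=\chi_j(x_j)w_j$. The function $\chi_j(x_j)a_{ij}(x)-b_{ij}(x)$ is locally Lipschitz. By (\ref{tri}) and (H3) it vanishes on the hyperplane $x_j=\theta$, so it is $O(|x_j-\theta|)=O(|e|)$.
\end{proof}

Thus the controller does not know the size of the mismatch $w_j$, but it knows its sign.

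\section{Synchronization}\label{sync}

Consider the master and slave systems
\begin{align}
D_*^qx&\in F(x)+h(t),\label{master}\\
D_*^qy&\in F(y)+h(t)+u(x,y)+d(t),\label{slave}
\end{align}
with error $e=y-x$. Here $h$ is a common input and $d$ is a disturbance. The setting of \cite{danca} is $h=d=0$. A pair $(h,x)$ is \emph{$R$-admissible} if $h$ is measurable, $x$ solves (\ref{master}) on $[0,\infty)$, and $|h(t)|,|x(t)|\le R$ for all $t$.

\begin{definition}\label{defsync}
A feedback $u$ \emph{synchronizes at level $R$} if, for $d=0$ and every $R$-admissible pair, the following hold.
\begin{itemize}
\item[a.] Every maximal solution of (\ref{slave}) is defined on $[0,\infty)$, and $e(t)\to0$.
\item[b.] For each $\eta>0$ there is $\delta>0$ such that every solution of (\ref{slave}) with $|e(0)|<\delta$ satisfies $|e(t)|<\eta$ for all $t$.
\end{itemize}
The system is \emph{continuously synchronizable} if, for every $R$, some continuous $u$ with $u(x,x)=0$ synchronizes at level $R$.
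\end{definition}

\begin{theorem}\label{main}
Let $q\in(0,1]^n$ be arbitrary.
\begin{itemize}
\item[a.] Suppose the switching graph is acyclic. The system is continuously synchronizable if and only if \textup{(H3)} holds. The necessity of \textup{(H3)} holds for every graph.
\item[b.] Suppose $A$ is constant with zero diagonal. The system is continuously synchronizable if and only if the switching graph is acyclic.
\end{itemize}
\end{theorem}

We first construct the feedback and then prove the two obstructions.

\subsection{The feedback}

The idea is to steer $e_j$ to the side on which $w_j$ helps the later variables. A small control can do this if $e_j$ is kept on a much smaller scale than those variables. Virtual controls and nested homogeneous scales are familiar from backstepping \cite{kkk}, continuous non-Lipschitz stabilization \cite{qianlin} and higher-order sliding modes \cite{levant}. Here the virtual control is the plant's own discontinuity, whose size is unknown and may be zero at any time.

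Assume (H2) and (H3). Fix $R>0$, a lower bound $\alpha\in(0,1]$ for the orders, and $p\ge1$. Define exponents and a gauge by
\begin{equation}\label{kappa}
N=4n+2,\qquad \kappa_n=p,\qquad \kappa_j=N+\frac{\kappa_{j+1}+N+1}{\alpha},\qquad
\rho(e)=\max_j|e_j|^{1/\kappa_j}.
\end{equation}
Choose $\beta\ge1$ with $\sum_i|b_{ij}(x)|\le\beta$ for all $j$ and all $|x|\le R$. Put $\varepsilon_0=1/(8n\beta)$.

Let $\Phi(r)$ be the maximum of $|g(x+e)-g(x)+Ke+A(x+e)\sigma'-A(x)\sigma|$ over $|x|\le R$, $\rho(e)\le r$ and $|\sigma|,|\sigma'|\le\bar s$. Choose a nondecreasing, locally Lipschitz function $H$ with
\begin{equation}\label{H}
H(r)\ge1+\Phi(2r)+(4\kappa_1+1)r\qquad(r\ge0).
\end{equation}

For $\varepsilon>0$ and $v\in\mathbb R^n$, define $\psi=\psi(\varepsilon,x,v)$ by the triangular system
\begin{equation}\label{psi}
\varepsilon\psi_j-\sum_{i\ge j}b_{ij}(x)\psi_i=\varepsilon^{3j}v_j,\qquad j=n,\dots,1.
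\end{equation}
It is uniquely solvable because $b_{jj}\le0$. For $e\ne0$, set
\[
\rho=\rho(e),\qquad \varepsilon=\min\{\rho,\varepsilon_0\},\qquad v_j=e_j/\rho^{\kappa_j}\in[-1,1].
\]
The feedback, with gain $\gamma>0$, is
\begin{equation}\label{u}
u_j(x,y)=-H(\rho)\,\min\{1,\gamma\rho\}\,\sat\!\left(\frac{\psi_j(\varepsilon,x,v)}{\varepsilon^{3n+2}}\right),\qquad u(x,x)=0.
\end{equation}
It is locally Lipschitz for $y\ne x$. Since $|u|\le\gamma\rho H(\rho)$, it is continuous everywhere.

\begin{theorem}\label{rate}
There is $\gamma_0$ such that the following holds for all $\gamma\ge\gamma_0$, all $q\in[\alpha,1]^n$, all $R$-admissible pairs, and all measurable $d$ with $|d(t)|\le\bar d$. Every maximal solution of \textup{(\ref{slave})} with the feedback \textup{(\ref{u})} is defined on $[0,\infty)$ and satisfies
\begin{equation}\label{bound}
\rho(e(t))\le\mu(t):=\max\big\{\mu_0(1+t/T)^{-\alpha},\ \bar d\big\},
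\end{equation}
where $\mu_0=\max\{2\rho(e(0)),\bar d\}$ and $T=\max\{1,\mu_0\}^{\kappa_1/\alpha}$. In particular, if $d=0$, then $|e(t)|=O(t^{-\alpha p})$ and $|u|=O(t^{-\alpha})$.
\end{theorem}

The proof rests on two properties, both proved in the Appendix. The first is algebraic.

\begin{property}\label{alg}
Let $|x|\le R$, $0<\varepsilon\le\varepsilon_0$, $|v|\le1$ and $\psi=\psi(\varepsilon,x,v)$. Then $|\psi|\le1$. Suppose also that $v_k\ge1/2$, and put $\Psi=\sum_{j\le k}|\psi_j|$. Then:
\begin{itemize}
\item[a.] $\psi_k\ge\varepsilon^{3k+1}$;
\item[b.] $\sum_{j\le k}\psi_j\sat(\psi_j/\varepsilon^{3n+2})\ge\Psi/2$;
\item[c.] $\sum_{j\le k}\psi_j\,(B(x)w)_j\le3n\beta|w|\,\varepsilon\Psi$ whenever $w_jv_j\ge0$ for all $j$.
\end{itemize}
\end{property}

The second concerns scalar functions with a bounded Caputo derivative. The second inequality in part b is an integrated form of the one in \cite{alikhanov,aguila}. Part d is an integrated form of the extremum principle of \cite{luchko}.

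\begin{property}\label{frac}
Let $0<q\le1$, let $D_*^qz=\varphi\in L^\infty(0,t_0)$, and let $|z|\le M$ on $[0,t_0]$.
\begin{itemize}
\item[a.] $|z(t)-z(t')|\le3\|\varphi\|_\infty|t-t'|^q$.
\item[b.] For every interval $\Delta\subset[0,t_0]$ of length at most $1$,
\[
\Big|\int_\Delta\varphi\Big|\le3M,\qquad \int_\Delta z\varphi\ge-M^2.
\]
\item[c.] If $\eta:[0,t_0]\to[0,1]$ has Lipschitz constant $\Lambda$, then $D_*^q(\eta z)=\eta\varphi+c$ with $|c|\le2M\Lambda^q$.
\item[d.] If $z(t_0)=\max_{[0,t_0]}z$, then $\int_0^\tau\omega^{q-1}\varphi(t_0-\omega)\,d\omega\ge0$ for $0<\tau\le t_0$.
\end{itemize}
\end{property}

\begin{proof}[Proof of Theorem \ref{rate}]
It suffices to prove (\ref{bound}) for every $\mu_0>\max\{2\rho(e(0)),\bar d\}$, with the corresponding $T$. The stated bound follows in the limit, and global existence follows from Lemma \ref{exist}.

Suppose that $\rho(e)$ reaches $\mu$ for the first time at $t_0>0$, and put $m=\mu(t_0)>0$. Then $\bar d\le m$, and $|e_k(t_0)|=m^{\kappa_k}$ for some $k$. We take $e_k(t_0)>0$. The other case is symmetric, because (\ref{u}) is odd in $e$.

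The letter $C$ and the $O(\cdot)$ terms involve constants that depend only on the system and on the choices made before $\gamma$. They do not depend on $\gamma$, $m$, $q$, $\mu_0$ or the solutions.

\vspace{2mm}
\noindent\emph{Step 1: cutting off the memory.} On $[0,t_0]$ define
\[
\lambda(t)=\max\Big\{0,\ 1-\frac{2(t_0-t)}{T+t_0}\Big\},\qquad z_j=\lambda^{\kappa_j}e_j,\qquad \varphi_j=D_*^{q_j}z_j.
\]
We have $\mu(t)\le m(T+t_0)/(T+t)$ and $\lambda(t)\le(T+t)/(T+t_0)$. Since $\rho(z)=\lambda\rho(e)$, it follows that
\begin{equation}\label{zsmall}
|z_j|\le m^{\kappa_j}\ \text{ on }[0,t_0],\qquad z_k(t_0)=m^{\kappa_k}.
\end{equation}
Where $\lambda>0$ we have $T+t>(T+t_0)/2$, and hence $\rho(e)\le2m$.

On $[0,t_0]$ we also have $|e_j|\le\mu_0^{\kappa_j}\le\mu_0T^\alpha$. The function $\lambda^{\kappa_j}$ has Lipschitz constant $2\kappa_j/(T+t_0)$, and $T\ge1$. Property \ref{frac}c therefore gives
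\begin{equation}\label{comm}
\varphi_j=\lambda^{\kappa_j}D_*^{q_j}e_j+c_j,\qquad |c_j|\le4\kappa_1\mu_0T^\alpha(T+t_0)^{-\alpha}\le4\kappa_1m.
\end{equation}
By (\ref{zsmall}) and Property \ref{frac}d,
\begin{equation}\label{maxp}
\int_0^\tau\omega^{q_k-1}\varphi_k(t_0-\omega)\,d\omega\ge0\qquad(0<\tau\le t_0).
\end{equation}
We shall contradict (\ref{maxp}).

\vspace{2mm}
\noindent\emph{Step 2: the case $m\ge1/\gamma$.} Near $t_0$ we have $v_k\ge1/2$. By Property \ref{alg}a, the saturation in $u_k$ equals $1$ there. Hence $u_k\to-H(m)$ as $t\uparrow t_0$. By (\ref{comm}) and (\ref{H}),
\[
\operatorname*{ess\,lim\,sup}_{t\uparrow t_0}\varphi_k(t)\le-H(m)+\Phi(2m)+m+4\kappa_1m\le-1.
\]
This contradicts (\ref{maxp}) for small $\tau$.

From now on $m<1/\gamma$. By taking $\gamma_0$ large, we may assume that $m$ is below any fixed constant. In particular, $2m\le\min\{\varepsilon_0,\ell\}$. Where $\lambda>0$ we then have $|D_*^qe|\le H(1)+\Phi(1)+1$. By (\ref{comm}),
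\[
|\varphi|\le M_0\quad\text{a.e. on }[0,t_0],
\]
with $M_0$ independent of $\gamma$. Also $|D_*^qx|\le C$, since $(h,x)$ is $R$-admissible.

\vspace{2mm}
\noindent\emph{Step 3: freezing the slow quantities.} Put
\[
\tau=m^{(\kappa_k+N)/\alpha},\qquad \mathcal I=[t_0-\tau,t_0]\cap[0,\infty),\qquad \bar v_j=z_j/m^{\kappa_j}\in[-1,1].
\]
For $t\in\mathcal I$ and $i\ge k$, Property \ref{frac}a and $\kappa_i\le\kappa_k$ give
\[
|\bar v_i(t)-\bar v_i(t_0)|\le Cm^N,\qquad |x(t)-x(t_0)|\le Cm^N.
\]
Also $1-\lambda(t)\le2\tau\le2m^N$. Since $\bar v_k(t_0)=1$, we obtain $m(1-Cm^N)\le\rho(z)\le m$ on $\mathcal I$. Moreover, $v_j=z_j/\rho(z)^{\kappa_j}$. Consequently, on $\mathcal I$,
\begin{equation}\label{frozen}
\varepsilon=\rho(e)=m\,(1+O(m^N)),\qquad v=\bar v+O(m^N),\qquad v_k\ge1/2.
\end{equation}

If $t_0\le\tau$, then (\ref{frozen}) gives $\rho(e(0))\ge3m/4$, while $\mu_0\le m(1+t_0/T)\le3m/2$. This contradicts $\mu_0>2\rho(e(0))$. Hence $\mathcal I=[t_0-\tau,t_0]$.

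Let $\tilde v_j(t)=\bar v_j(t)$ for $j<k$, and $\tilde v_j(t)=\bar v_j(t_0)$ for $j\ge k$. Define
\[
\tilde\psi(t)=\psi(m,x(t_0),\tilde v(t)).
\]
Because (\ref{psi}) is triangular, $\tilde\psi_k$ is a constant, which we call $\psi^*$. Property \ref{alg}a gives $\psi^*\ge m^{3n+1}$.

Let $\psi(t)$ be the vector actually used in (\ref{u}) at time $t$. For $\varepsilon\in[m/2,2m]$, the triangular matrix of (\ref{psi}) has bounded entries and diagonal entries at least $m/2$. Its inverse therefore has norm at most $Cm^{-n}$. Subtracting the systems for $\psi$ and $\tilde\psi$, and using $|\tilde\psi|\le1$, we obtain
\begin{equation}\label{close}
|\psi-\tilde\psi|\le Cm^{N-n}=Cm^{3n+2}\le Cm\psi^*\qquad\text{on }\mathcal I.
\end{equation}

\vspace{2mm}
\noindent\emph{Step 4: a pointwise inequality.} On $\mathcal I$ we have $|e|\le\rho(e)\le2m\le\ell$. Lemma \ref{reduce}, the bound $\bar d\le m$ and (\ref{comm}) give
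\[
\varphi=u+B(x)w+O(m),\qquad w_jv_j\ge0,\qquad |w|\le2\bar s.
\]
Since $H\ge1$, $\rho\ge m/2$ and $\gamma m<1$, we have $H(\rho)\min\{1,\gamma\rho\}\ge\gamma m/2$. Parts b and c of Property \ref{alg} now yield
\[
\sum_{j\le k}\psi_j\varphi_j\le-(\gamma/4-C)\,m\Psi.
\]
By (\ref{close}), $\Psi\ge\psi_k\ge\psi^*/2$. Using (\ref{close}) once more, together with $|\varphi|\le M_0$, we get for large $\gamma$
\begin{equation}\label{point}
\psi^*\varphi_k+\sum_{j<k}\tilde\psi_j\varphi_j\le-(\gamma/8-C)\,m\psi^*\qquad\text{a.e. on }\mathcal I.
\end{equation}

\vspace{2mm}
\noindent\emph{Step 5: averaging out the fast variables.} Put $\tau_*=m^{1/\alpha}\tau$. Let $\Delta=[t_0-\omega,t_0]$ with $\tau_*\le\omega\le\tau$. We claim that
\begin{equation}\label{avg}
\int_\Delta\tilde\psi_j\varphi_j\ge-Cm^N\omega\qquad(j<k).
\end{equation}

Fix $j<k$ and put $\tau_j=m^{(\kappa_{j+1}+N+1)/\alpha}$. Then $\tau_j\le\tau_*$, because $\kappa_{j+1}\ge\kappa_k$. By (\ref{kappa}),
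\begin{equation}\label{scales}
m^{\kappa_j}=m^N\tau_j,\qquad m^{-\kappa_{j+1}}\tau_j^\alpha\le m^N.
\end{equation}
By (\ref{psi}) we can write
\[
\tilde\psi_j=\pi_j\bar v_j+\phi_j,\qquad \pi_j=\frac{m^{3j}}{m-b_{jj}(x(t_0))}\in(0,1],
\]
where $\phi_j$ is a linear combination, with constant coefficients, of the $\tilde v_i$ with $i>j$. Property \ref{alg}, applied to $v=\iota_i$, shows that these coefficients are at most $1$ in modulus. Hence, on $\mathcal I$,
\[
|\phi_j|\le n,\qquad |\phi_j(t)-\phi_j(t')|\le Cm^{-\kappa_{j+1}}|t-t'|^\alpha.
\]

For the first term, Property \ref{frac}b with (\ref{zsmall}) and (\ref{scales}) gives
\[
\int_\Delta\pi_j\bar v_j\varphi_j=\pi_jm^{-\kappa_j}\int_\Delta z_j\varphi_j\ge-m^{\kappa_j}\ge-m^N\omega.
\]
For the second term, divide $\Delta$ into intervals $\Delta'$ with lengths between $\tau_j$ and $2\tau_j$. On each of them, compare $\phi_j$ with its value at an endpoint. Property \ref{frac}b and (\ref{scales}) give
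\[
\Big|\int_{\Delta'}\phi_j\varphi_j\Big|\le3n\,m^{\kappa_j}+Cm^{-\kappa_{j+1}}\tau_j^\alpha|\Delta'|\le Cm^N|\Delta'|.
\]
Summing over $\Delta'$ proves (\ref{avg}).

\vspace{2mm}
\noindent\emph{Step 6: the contradiction.} Let $Z(\omega)=\int_{t_0-\omega}^{t_0}\varphi_k$. Integrate (\ref{point}) over $\Delta$, and use (\ref{avg}) and $m^N\le m\psi^*$. This gives a constant $C_1$ such that
\[
Z(\omega)\le-\nu\omega\quad(\tau_*\le\omega\le\tau),\qquad \nu=(\gamma/8-C_1)m.
\]
We may assume $\nu>0$. For $\omega<\tau_*$ we have $Z(\omega)\le M_0\omega=-\nu\omega+(M_0+\nu)\omega$. Integrating (\ref{maxp}) by parts, and using $(\tau_*/\tau)^{q_k}\le m$, we find
\[
0\le\tau^{q_k-1}Z(\tau)+(1-q_k)\int_0^\tau\omega^{q_k-2}Z(\omega)\,d\omega
\le\frac{\tau^{q_k}}{q_k}\big(-\nu+(M_0+\nu)m\big).
\]
Since $m\le1/2$, this forces $\nu\le2M_0m$, that is, $\gamma\le8C_1+16M_0$. Any sufficiently large $\gamma_0$ therefore gives a contradiction.
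\end{proof}

\begin{remark}
The feedback uses $A$ and the locations and signs of the jumps. It depends on $g$, $K$, $h$, $q$ and the jump sizes only through bounds. If $g$ is merely continuous, add $g(x)-g(y)$ to (\ref{u}). Then $g$ disappears from the error equation, and the proof is unchanged.
\end{remark}

\subsection{Obstructions}

Part b of Definition \ref{defsync} implies that $y(0)=x(0)$ forces $y\equiv x$. We violate this with a master at rest. Accumulating switchings are a classical source of non-uniqueness in relay systems \cite{filippov,pogromsky}. The construction below works against every continuous feedback.

Fix $x^*\in\mathbb R^n$. If $x_j^*\in\Theta_j$, put $J_j^*=J_j(x^*_j)$. Otherwise put $J_j^*=0$. Define $\hat A$ by $\hat a_{ij}=\sgn(J_j^*)a_{ij}(x^*)$, with $\sgn(0)=0$.

\begin{lemma}\label{obstr}
Let $w:(0,1]\to\mathbb R^n\setminus\{0\}$ be measurable, with $|w_j|\le|J_j^*|$. Suppose that for every bounded measurable $r$ with $r(t)\to0$ as $t\downarrow0$, the function $e=I^q(\hat Aw+r)$ satisfies
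\begin{equation}\label{sign}
w_j(t)\ne0\ \Longrightarrow\ w_j(t)e_j(t)>0
\end{equation}
for all $j$ and all small $t>0$. Then the system is not continuously synchronizable.
\end{lemma}

\begin{proof}
Let $R\ge|x^*|$ bound all elements of $F(x^*)$. Let $u$ be continuous with $u(x,x)=0$. By Lemma \ref{exist}, the problem
\[
D_*^qy=g(y)-g(x^*)+K(y-x^*)+\big(A(y)-A(x^*)\big)\sigma'+u(x^*,y)+\hat Aw,\qquad y(0)=x^*,
\]
has a local solution with a selection $\sigma'\in S(y)$. All terms on the right except $\hat Aw$ tend to $0$ as $t\downarrow0$. So $e=y-x^*$ satisfies (\ref{sign}), and in particular $y\not\equiv x^*$.

Put $\sigma_j=\sigma_j'-\sgn(J_j^*)w_j$. We check that $\sigma(t)\in S(x^*)$ on some interval $(0,t_1]$. If $w_j=0$, this follows from $S_j(y_j)\subset S_j(x_j^*)$ for $y$ near $x^*$. If $w_j\ne0$, then by (\ref{sign}) $\sigma'_j$ is the endpoint of $S_j(x_j^*)$ on the side $\sgn w_j$. The value $\sigma_j$ lies at distance $|w_j|\le|J_j^*|$ from it, toward the other endpoint.

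For $t>t_1$, let $\sigma$ be any fixed element of $S(x^*)$. Set $h=-g(x^*)-Kx^*-A(x^*)\sigma$. Then $h$ and $x\equiv x^*$ form an $R$-admissible pair. Since $A(x^*)(\sigma'-\sigma)=\hat Aw$, the function $y$ solves (\ref{slave}) on $[0,t_1]$ with $d=0$. Thus $u$ does not synchronize at level $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency in both parts follows from Theorem \ref{rate} with $\bar d=0$. Note that (H3) is automatic in part b.

Suppose (H3) fails at $x^*$, so that $\hat a_{jj}>0$ for some $j$. Take $w=|J_j^*|\iota_j$. Then $e_j=I^{q_j}(\hat a_{jj}|J_j^*|+r_j)$ is positive for small $t>0$, and Lemma \ref{obstr} applies. This proves part a.

Now let $A$ be constant with zero diagonal, and suppose the graph has a cycle. Traversing it backwards gives a periodic sequence $j_0,j_1,\dots$ with arrows $j_{k+1}\to j_k$. Choose $x^*$ with $x^*_{j_k}\in\Theta_{j_k}$ for all $k$. Put
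\[
a_-=\min_k|\hat a_{j_kj_{k+1}}|>0,\qquad a_+=\max_{i,j}|\hat a_{ij}|,\qquad \vartheta=\frac{a_-}{8a_+},\qquad w_*=\min_k|J^*_{j_k}|.
\]
Define signs by $\varsigma_0=1$ and $\varsigma_{k+1}=\varsigma_k\sgn\hat a_{j_kj_{k+1}}$. Let
\[
w(t)=w_*\varsigma_k\iota_{j_k}\qquad\text{for }\vartheta^{k+1}<t\le\vartheta^k.
\]

Fix $t$ in this interval, and write $j=j_k$ and $t_1=\vartheta^{k+1}$. We split the integral of $(\hat Aw)_j$ that defines $e_j(t)$ into three parts.
\begin{itemize}
\item The interval $(t_1,t]$ contributes nothing, because $\hat a_{jj}=0$.
\item The interval $(\vartheta t_1,t_1]$ contributes with sign $\varsigma_k$. Its length is at least $t_1/2$, and on it $(t-t')^{q_j-1}\ge t^{q_j-1}$.
\item On $(0,\vartheta t_1]$ we have $(t-t')^{q_j-1}\le2t^{q_j-1}$.
\end{itemize}
Using also $t\le t_1/\vartheta$ for the term $r$, we obtain
\[
\Gamma(q_j)\,\varsigma_ke_j(t)\ge t_1t^{q_j-1}\Big(\frac{w_*a_-}2-2w_*a_+\vartheta-\frac{\sup_{(0,t]}|r|}{q_j\vartheta}\Big).
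\]
The bracket tends to $w_*a_-/4>0$ as $t\downarrow0$. So (\ref{sign}) holds, and Lemma \ref{obstr} proves part b.
\end{proof}

\section{Applications}\label{appl}

In the three systems of \cite{danca}, $s_j=\sgn$ and $A(x)$ is strictly lower triangular. Hence (H2) and (H3) hold, and $B=A$. Theorem \ref{rate} synchronizes each of them to every bounded master trajectory, for all orders and from every initial state of the slave. We list the vectors $\psi$ to be used in (\ref{u}), where $3n+2=11$.

\begin{remark}\label{remquad}
None of these systems is one-sided Lipschitz with respect to any inner product $\langle\cdot,\cdot\rangle$. Each has a point of the plane $x_1=0$ where the jump of $f$ is a nonzero vector $\xi$ with $\xi_1=0$. Take $x$ and $y$ symmetric about this point, with $y-x=t(\xi+\eta\iota_1)$ and $\eta>0$ small and fixed. As $t\downarrow0$, the quantity $\langle y-x,f(y)-f(x)\rangle$ is positive and of order $t$, whereas $|y-x|^2$ is of order $t^2$.
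\end{remark}

\subsection{Sprott system}\label{sprott}

The system is
\begin{equation}\label{spr}
D_*^{q_1}x_1=x_2,\qquad D_*^{q_2}x_2=x_3,\qquad D_*^{q_3}x_3=-x_1-x_2-0.5x_3+\sgn(x_1).
\end{equation}
Its graph has the single arrow $1\to3$, and
\[
\psi=\big(\varepsilon^2v_1+\varepsilon^7v_3,\ \ \varepsilon^5v_2,\ \ \varepsilon^8v_3\big)^T.
\]
The term $\varepsilon^7v_3$ drives $e_1$ to the side opposite to $e_3$. There the mismatch $\sgn(y_1)-\sgn(x_1)$ cannot push $e_3$ away from zero.

The control used in \cite{danca} is $u=\big(\widetilde{\sgn}(x_1)-\widetilde{\sgn}(y_1)-1.5e_3\big)\iota_3$, where $\widetilde{\sgn}(\xi)=2/(1+\exp(-\xi/\delta))-1$. Apply it to (\ref{spr}) itself, with $h=0$ and the master $x\equiv0$. For every $\delta>0$, the equation $c=1-\widetilde{\sgn}(c)$ has a root $c>0$. Then $y\equiv(c,0,0)^T$ solves the slave equation, and the error does not tend to zero.

Linear feedback fails too, at all the orders considered in \cite{danca}.

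\begin{proposition}\label{linear}
If $q_1+q_3>1$, then no feedback $u=M(y-x)$ with $M\in\mathbb R^{3\times3}$ synchronizes \textup{(\ref{spr})} at a level $R\ge1$.
\end{proposition}

\begin{proof}
Put $E=K+M$. For measurable $w$ with $|w|\le1$, let $e$ solve $D_*^qe=Ee+w\iota_3$ on $[0,1]$ with $e(0)=0$. Suppose $we_1\ge0$, and put $\sigma_1=\sgn(e_1)-w\in[-1,1]$. With $h=-\sigma_1\iota_3$, extended by zero, $x\equiv0$ solves the master equation and $y=e$ solves the slave equation. It therefore suffices to find $w$, nonzero on a set of positive measure, with $we_1\ge0$.

The Neumann series $e=\sum_{l\ge0}(I^qE)^lI^q(w\iota_3)$ gives $e_1=G*w$. Here $G$ is a sum of multiples of $t^{\omega-1}/\Gamma(\omega)$, and every exponent satisfies $\omega\ge q_1+q_3>1$. At level $l$ we have $\omega\ge(l+1)\min_iq_i$, and the moduli of the coefficients add up to at most $\|E\|_\infty^l$. So the series converges absolutely and uniformly on $[0,1]$, and only finitely many exponents lie below any bound.

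If $G\equiv0$, take $w\equiv1$. Otherwise $G(t)=c\,t^{\omega-1}(1+o(1))$ as $t\downarrow0$, with $c\ne0$ and $\omega>1$. Fix $\nu\in(1,\omega)$ and put $m_k=2^{-\nu^k}$. For $k\ge k_0$, let $w=(\sgn c)^k$ on the pulse $[2^{-k},2^{-k}+m_k]$, and let $w=0$ elsewhere. For large $k_0$ the pulses are disjoint.

Let $t$ belong to pulse $k$. The contributions to $e_1(t)$ are as follows.
\begin{itemize}
\item Pulse $k+1$ contributes with sign $(\sgn c)^k$ and modulus at least $c'm_{k+1}2^{-k(\omega-1)}$, where $c'>0$ is independent of $k$.
\item Pulse $k$ contributes $O(m_k^\omega)=O(m_{k+1}^{\omega/\nu})$.
\item The pulses with index at least $k+2$ contribute $O(m_{k+2})=O(m_{k+1}^\nu)$ in total.
\end{itemize}
Since $m_{k+1}$ decays doubly exponentially, the first contribution dominates for all $k\ge k_0$ once $k_0$ is large. Hence $we_1\ge0$.
\end{proof}

\subsection{Chen system}

The graph of (\ref{chensys}) is $1\to2\to3$, and
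\[
\psi_1=\varepsilon^2v_1+(0.02-x_3)(\varepsilon^4v_2+\varepsilon^6x_1v_3),\qquad
\psi_2=\varepsilon^5v_2+\varepsilon^7x_1v_3,\qquad
\psi_3=\varepsilon^8v_3.
\]
The coefficients $0.02-x_3$ and $x_1$ may vanish and change sign along the master trajectory. No condition on how often this happens is needed.

\subsection{Shimizu--Morioka system}

The system is
\[
D_*^{q_1}x_1=x_2,\qquad D_*^{q_2}x_2=(1-x_3)\sgn(x_1)-0.75x_2,\qquad D_*^{q_3}x_3=x_1^2-0.45x_3.
\]
Its graph has the single arrow $1\to2$, and
\[
\psi=\big(\varepsilon^2v_1+\varepsilon^4(1-x_3)v_2,\ \ \varepsilon^5v_2,\ \ \varepsilon^8v_3\big)^T.
\]
The quadratic term enters the design only through $H$ and $\gamma_0$. All three components synchronize completely.

\subsection{Approximated and non-identical systems}

In any of these three examples, replace $\sgn$ in both master and slave by the same sigmoid $\widetilde{\sgn}$. The conclusion of Lemma \ref{reduce} still holds, with $w_j=\widetilde{\sgn}(y_j)-\widetilde{\sgn}(x_j)$ and with $L$ independent of $\delta$. The proof of Theorem \ref{rate} uses nothing else about $s$ except the bound $\bar s=1$. Thus one feedback, with one estimate (\ref{bound}), serves the discontinuous system and all its sigmoid approximations.

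If the slave differs from the master by a term bounded by $\bar d\le1$, this term can be taken as $d$. Then (\ref{bound}) gives $\limsup_{t\to\infty}|e(t)|\le\bar d^{\,p}$.

\section{Conclusion and discussions}

Exact synchronization of piece-wise continuous systems does not in general require a discontinuous control or dissipative jumps. For an acyclic switching graph, the only obstruction is a switch that repels its own variable. For a constant matrix $A$ with zero diagonal, the only obstruction is a cycle. Both criteria are independent of the orders and of the continuous part of the system.

The results have the following limits. As in \cite{danca}, the full state is measured and every equation may be controlled. The master is assumed bounded, and the feedback depends on its bound. The exponents (\ref{kappa}) are large and were chosen for the proof. Measurement noise and sampling are not analyzed. The negative results use the common input $h$ and the stability requirement in Definition \ref{defsync}, so they do not exclude synchronization to particular unforced orbits. Finally, we do not classify systems whose graph has a cycle when $A$ depends on the state or has negative diagonal terms in the sense of (H3).

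\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}.}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection{Proof of Lemma \ref{exist}}

Suppose a solution is known on $[0,t_1]$, where $t_1\ge0$. For $t\ge t_1$ the equation reads
\[
y=y^0+I^q\big[\mathbf 1_{(t_1,\infty)}(P+Q\sigma)\big],
\]
with $y^0$ known and continuous. Replace $\sigma_j$ by $s_j^\delta(y_j)$, the average of $s_j$ over $[y_j-\delta,y_j+\delta]$. Schauder's theorem gives solutions $y^\delta$ with $|y^\delta-y^0|\le1$ on an interval $[t_1,t_2]$ independent of $\delta$. They are equicontinuous by Property \ref{frac}a.

Along a sequence $\delta\to0$, we have $y^\delta\to y$ uniformly and $s^\delta(y^\delta)\to\sigma$ weakly in $L^2$. The map $S$ is upper semicontinuous with compact convex values, so Mazur's lemma gives $\sigma\in S(y)$ a.e. Since the functions $s^\delta(y^\delta)$ are uniformly bounded, we can pass to the limit in the integral equation. This extends the solution to $[0,t_2]$.

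A solution that is bounded on a finite interval $[0,t_3)$ has a bounded right-hand side. It therefore extends to $t_3$, and then beyond. \qed

\subsection{Proof of Property \ref{alg}}

Write (\ref{psi}) as
\[
(\varepsilon-b_{jj})\psi_j=\varepsilon^{3j}v_j+\sum_{i>j}b_{ij}\psi_i,\qquad \varepsilon\le\varepsilon-b_{jj}\le2\beta.
\]
We show by downward induction that $|\psi_j|\le2\varepsilon^{3j-1}$. If this holds for all $i>j$, then
\[
\Big|\sum_{i>j}b_{ij}\psi_i\Big|\le2\beta\varepsilon^{3j+2}\le\varepsilon^{3j}/4,
\]
and the bound for $\psi_j$ follows. In particular $|\psi|\le1$.

If $v_k\ge1/2$, the same estimate gives $\psi_k\ge\varepsilon^{3k}/(8\beta)\ge\varepsilon^{3k+1}$. This is part a.

Part b follows from $\xi\sat(\xi/a)\ge|\xi|-a$ for $a>0$, together with $n\varepsilon^{3n+2}\le\varepsilon^{3k+1}/2\le\Psi/2$.

For part c, use the triangular form of $B$ and (\ref{psi}):
\[
\sum_{j\le k}\psi_j(Bw)_j=\sum_{l\le k}w_l\Big(\varepsilon\psi_l-\varepsilon^{3l}v_l-\sum_{j>k}b_{jl}\psi_j\Big)
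\le|w|\big(\varepsilon\Psi+2n\beta\varepsilon^{3k+2}\big).
\]
By part a, $\varepsilon^{3k+2}\le\varepsilon\Psi$, which completes the proof. \qed

\subsection{Proof of Property \ref{frac}}

For $q=1$ all parts are elementary, so let $q<1$. We use $1/\Gamma\le8/7$ on $[1,2]$. Part a is the usual estimate of the kernel of $I^q$, whose constant is $2/\Gamma(1+q)\le3$.

For the other parts, first let $\varphi\in C_c^\infty(0,t_0)$, so that $z$ is smooth. Any Lipschitz function $\phi$, extended by $\phi(0)$ to negative times, satisfies
\begin{equation}\label{march}
D_*^q\phi(t)=\frac q{\Gamma(1-q)}\int_{-\infty}^t\frac{\phi(t)-\phi(t')}{(t-t')^{1+q}}\,dt'.
\end{equation}

\emph{Part b.} Since $D_*^q\phi=\frac d{dt}I^{1-q}(\phi-\phi(0))$, we have
\[
\Gamma(1-q)\int_{t_1}^{t_2}D_*^q\phi=\int_{t_1}^{t_2}(t_2-t)^{-q}\phi(t)\,dt-\int_{-\infty}^{t_1}\big[(t_1-t)^{-q}-(t_2-t)^{-q}\big]\phi(t)\,dt.
\]
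Both kernels are positive and have the same mass $(t_2-t_1)^{1-q}/(1-q)$. For $|\Delta|\le1$ it follows that
\[
\Big|\int_\Delta D_*^q\phi\Big|\le\tfrac87(\max\phi-\min\phi).
\]
Apply this to $\phi=z$ and to $\phi=z^2/2$. By (\ref{march}), $zD_*^qz\ge D_*^q(z^2/2)$. This proves both inequalities.

\emph{Part c.} By (\ref{march}), $D_*^q(\eta z)=\eta\varphi+c$, where
\[
c(t)=\frac q{\Gamma(1-q)}\int_{-\infty}^t\frac{(\eta(t)-\eta(t'))\,z(t')}{(t-t')^{1+q}}\,dt'.
\]
Since $|\eta(t)-\eta(t')|\le\min\{1,\Lambda(t-t')\}$, we get $|c|\le M\Lambda^q/\Gamma(2-q)$.

\emph{Part d.} Put $t_1=t_0-\tau$. Fubini's theorem gives
\[
\int_{t_1}^{t_0}(t_0-t)^{q-1}\varphi(t)\,dt=\int_0^{t_0}z'(\xi)V(\xi)\,d\xi,\qquad
V(\xi)=\int_{\max\{t_1,\xi\}}^{t_0}\frac{(t_0-t)^{q-1}(t-\xi)^{-q}}{\Gamma(1-q)}\,dt.
\]
The function $V$ is nonnegative and nondecreasing, and it equals $\Gamma(q)$ on $[t_1,t_0)$. Integration by parts shows that the integral is at least $\Gamma(q)\big(z(t_0)-\max_{[0,t_0]}z\big)$.

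Finally, approximate a general $\varphi$ a.e.\ by a uniformly bounded sequence in $C_c^\infty(0,t_0)$. The corresponding functions $z$ converge uniformly, by dominated convergence and part a. Hence so do the functions $c$. The inequalities of part b, the integral form of the identity in part c, and the last lower bound all pass to the limit. \qed

\end{document}
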